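\documentclass[12pt, a4paper]{amsart}
\usepackage{hyperref, fullpage, amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Defining henselian valuation rings\\ by the equation $f(x)f(y)f(z)=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fehm \cite{Fehm} proved that a henselian valuation ring is existentially $\emptyset$-definable
if its residue field is finite, or is pseudo-algebraically closed with an algebraic part that is not algebraically closed.
We give a short direct proof: the formula $(\exists y,z)(f(x)f(y)f(z)=1)$ works for a suitable $f\in\mathbb{Z}[X]$.
The same formula gives Fehm's uniform definitions for sets of primes of density close to one, without the Hasse--Weil bound.
\end{abstract}

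\maketitle

\section{Introduction}

\noindent
Which henselian valuation rings can be defined by an $\exists$-$\emptyset$-formula,
that is, by an existential formula without parameters in the language of rings?
Julia Robinson's definition of $\mathbb{Z}_p$ in $\mathbb{Q}_p$ is the classical example.
Anscombe and Koenigsmann \cite{AK} found such a formula for $\mathbb{F}_q[[t]]$ in $\mathbb{F}_q((t))$,
and Fehm \cite[Theorem 1.1]{Fehm} generalized their result as follows.

\begin{Theorem}\label{thm:main}
Let $(K,\mathcal{O})$ be a henselian valued field whose residue field $F$ is either finite,
or pseudo-algebraically closed (PAC) with an algebraic part that is not algebraically closed.
Then some $\exists$-$\emptyset$-formula defines $\mathcal{O}$ in $K$.
\end{Theorem}

Fehm starts from a monic polynomial $f$ without zeros in $F$ and the set $S=\{f(y)^{-1}:y\in K\}$.
He shows that $S-S$ lies between the maximal ideal and $\mathcal{O}$,
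constructs a second definable set $T\subseteq\mathcal{O}$ that maps onto $F$, and obtains $\mathcal{O}=(S-S)+T$.
The construction of $T$ is different in the two cases.
Prestel \cite[Theorem 3]{Prestel} gave another proof, which was developed further in \cite{AF}.
It produces no formula, and it rests on a model theoretic definability criterion,
the comparability theorem for henselian valuations, and the Frey--Prestel theorem on valuations of PAC fields.
Recently, Anscombe and Boissonneau \cite[Theorem 3.3]{AB} refined Fehm's construction for finite $F$ so that one quantifier suffices.
They ask whether two quantifiers, or even one, suffice in the PAC case \cite[Question 3.11]{AB}.

We prove both cases of Theorem \ref{thm:main} (Theorem \ref{thm:finite} and Theorem \ref{thm:PAC}) with the formula
$$
 \varphi_f(x)\equiv(\exists y,z)\bigl(f(x)f(y)f(z)=1\bigr).
$$
The point is to apply $f$ to $x$ itself, rather than to assemble $x$ from values of $f$.
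No factor has positive valuation, so the equation forces all three to be units, and hence forces $x\in\mathcal{O}$.
Conversely, $f(x)$ is a unit for \emph{every} $x\in\mathcal{O}$, so the maximal ideal needs no separate treatment,
and one application of Hensel's lemma solves the equation.
The proof uses no auxiliary definable sets, no model theory, and no other theorem about valuations.
It also shows that two quantifiers suffice in the PAC case. One quantifier in general does not (Remark \ref{rem:sharp}).

Several ingredients come from earlier work, although we prove them here.
The valuation estimate for $f$ is that of \cite[Lemma 2.1]{Fehm}, which follows Helbig; see also \cite[Lemma 3.2]{AB}.
The curves $f(Y)f(Z)=e$ are used in \cite[Lemma 3.1]{Fehm} to construct $T$, with a reference to \cite{HP} for their irreducibility.
For finite $F$ our formula is essentially an instance of the one in \cite{AB}, see Remark \ref{rem:AB}.
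Our contribution is the equation with three factors and the resulting common argument, Lemma \ref{lem:key}.

In Section \ref{sec:uniform} we also recover \cite[Theorem 1.2]{Fehm}, using the pigeonhole principle where the original proof uses the Hasse--Weil bound:

\begin{Theorem}\label{thm:uniform}
Given $\epsilon>0$, there are a set $P$ of primes of Dirichlet density greater than $1-\epsilon$
and a single $\exists$-$\emptyset$-formula that defines the valuation ring
in all henselian valued fields with residue field $\mathbb{F}_p$, $p\in P$.
\end{Theorem}

\section{Defining the valuation ring by one equation}

\noindent
Throughout, $v$ is a henselian valuation on a field $K$, of any characteristic and with any value group.
We write $\mathcal{O}$ for its valuation ring, $F$ for its residue field, and $x\mapsto\bar{x}$ for the residue map.
Henselianity is used in the form of Hensel's lemma:
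if $h\in\mathcal{O}[X]$ is monic and its reduction has a simple zero in $F$, then $h$ has a zero in $\mathcal{O}$.
Polynomials over $\mathbb{Z}$ are evaluated both in $K$ and in $F$.

\begin{Lemma}\label{lem:key}
Let $f\in\mathbb{Z}[X]$ be monic and non-constant, and suppose that
\begin{equation}\label{star}
 \text{for each $a\in F$ there are $b,c\in F$ with $f(a)f(b)f(c)=1$ and $f'(c)\neq0$.}\tag{$*$}
\end{equation}
Then $\varphi_f$ defines $\mathcal{O}$ in $K$.
\end{Lemma}

\begin{proof}
By \eqref{star}, $f$ has no zero in $F$, so $v(f(x))=0$ for $x\in\mathcal{O}$.
For $x\in K\smallsetminus\mathcal{O}$ the leading term dominates, so $v(f(x))=\deg(f)\,v(x)<0$.
Hence $f(x)f(y)f(z)=1$ is possible only if $x,y,z\in\mathcal{O}$.

Conversely, let $x\in\mathcal{O}$. Take $b,c$ as in \eqref{star} for $a=\bar{x}$, and take $y\in\mathcal{O}$ with $\bar{y}=b$.
Then $f(x)f(y)$ is a unit, and $c$ is a simple zero of the reduction of
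$$
 f(Z)-\bigl(f(x)f(y)\bigr)^{-1}\in\mathcal{O}[Z].
$$
By Hensel's lemma this polynomial has a zero $z\in\mathcal{O}$, and then $f(x)f(y)f(z)=1$.
\end{proof}

\begin{Theorem}\label{thm:finite}
If $F=\mathbb{F}_q$, then $\varphi_f$ defines $\mathcal{O}$ in $K$ for $f=X^q-X+1$.
\end{Theorem}

\begin{proof}
For all $a\in F$ we have $f(a)=1$ and $f'(a)=-1$, so Lemma \ref{lem:key} applies.
\end{proof}

\begin{Remark}\label{rem:AB}
Here one can always take $y=0$, so $(\exists z)(f(x)f(z)=1)$ defines $\mathcal{O}$ as well.
Up to rearranging, this is what the formula of \cite[Theorem 3.3]{AB} becomes for our choice of $f$.
The similar choice $X^q-X-1$ appears in \cite[Example 3.5]{AB}.
\end{Remark}

\section{PAC residue fields}

\noindent
Recall that $F$ is PAC if every non-empty absolutely irreducible variety over $F$ has an $F$-rational point \cite[Chapter 11]{FJ}.
Let $\tilde{F}$ be an algebraic closure of $F$ and let $F_0$ be its prime field.
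The algebraic part $F_{\rm alg}$ of $F$ consists of the elements of $F$ that are algebraic over $F_0$.
The following lemma is an instance of Eisenstein's argument.

\begin{Lemma}\label{lem:irr}
If $f\in\tilde{F}[X]$ is monic with a simple zero $\alpha$, and $e\in\tilde{F}^\times$,
then $f(Y)f(Z)-e$ is irreducible in $\tilde{F}[Y,Z]$.
\end{Lemma}

\begin{proof}
Let $f(Y)f(Z)-e=gh$. Setting $Y=\alpha$ shows that $g(\alpha,Z)$ and $h(\alpha,Z)$ are constant.
If $g$ and $h$ both had positive degree in $Z$, their leading coefficients with respect to $Z$ would therefore both vanish at $\alpha$.
This is impossible, as the product of these coefficients is $f(Y)$.
So, say, $g\in\tilde{F}[Y]$. Setting $Z=\alpha$ now shows that $g$ divides $e$, so $g$ is constant.
\end{proof}

\begin{Theorem}\label{thm:PAC}
If $F$ is PAC and $F_{\rm alg}$ is not algebraically closed, then $\varphi_f$ defines $\mathcal{O}$ in $K$ for some $f\in\mathbb{Z}[X]$.
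\end{Theorem}

\begin{proof}
By assumption, some finite Galois extension $F_0(\alpha)\subseteq\tilde{F}$ of $F_0$ is not contained in $F$.
If $F_0=\mathbb{Q}$, scale $\alpha$ to be an algebraic integer.
Then the minimal polynomial of $\alpha$ over $F_0$ is the image of a monic $f\in\mathbb{Z}[X]$.
Its zeros in $\tilde{F}$ are simple, and none of them lies in $F$, since each generates $F_0(\alpha)$.

Let $a\in F$. By Lemma \ref{lem:irr}, the curve $f(Y)f(Z)=f(a)^{-1}$ is absolutely irreducible.
Its open subset $f'(Z)\neq0$ is non-empty, because the curve has a point above each $Z\in\tilde{F}$ that is not a zero of $ff'$.
This subset is thus an absolutely irreducible affine variety over $F$, and so it has an $F$-rational point $(b,c)$.
This proves \eqref{star}, and Lemma \ref{lem:key} applies.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete. We add that the number of quantifiers is optimal.

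\begin{Remark}\label{rem:sharp}
Let $F$ be obtained by adjoining $\sqrt{-1}$ to the field of totally real algebraic numbers.
This field is PAC and Hilbertian, by theorems of Pop and Weissauer \cite[Example 5.10.7]{Jarden}.
In particular $F=F_{\rm alg}$ is not algebraically closed, so Theorem \ref{thm:PAC} applies to $K=F((t))$.
We claim that no formula $(\exists y)\theta(x,y)$ with $\theta$ quantifier-free and parameter-free defines $F[[t]]$ in $K$.

Suppose one does. Write $\theta$ as a Boolean combination of equations $g_i(x,y)=0$,
where the $g_i\in F[X,Y]$ are irreducible and pairwise non-associate, hence pairwise coprime in $F(X)[Y]$.
As $F$ is Hilbertian, there is $a\in F$ such that the $g_i(a,Y)$ are non-zero, pairwise coprime, of degree $\deg_Y g_i$,
and irreducible whenever this degree is positive.
Choose $y\in K$ with $\theta(a,y)$.
At most one $g_i$ vanishes at $(a,y)$, and if one does, then it is linear in $Y$, since $F$ is algebraically closed in $K$.
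In either case there is $y'\in F(t)$ such that exactly the same $g_i$ vanish at $(t^{-1},y')$ as at $(a,y)$.
So $\theta(t^{-1},y')$ holds, although $t^{-1}\notin F[[t]]$.
\end{Remark}

\section{Uniformity in the residue characteristic}\label{sec:uniform}

\noindent
For a quadratic polynomial over a finite field, condition \eqref{star} can be checked by counting.

\begin{Lemma}\label{lem:quad}
If $F=\mathbb{F}_q$ with $q$ odd, and $n\in\mathbb{Z}$ is not a square in $F$, then $\varphi_{X^2-n}$ defines $\mathcal{O}$ in $K$.
\end{Lemma}

\begin{proof}
Let $f=X^2-n$ and $a\in F$. The subsets
$$
 \{f(a)f(b):b\in F\}\quad\text{and}\quad\{f(c)^{-1}:c\in F^\times\}
$$
of $F^\times$ have $(q+1)/2$ and $(q-1)/2$ elements, respectively. Since $|F^\times|=q-1$, they intersect.
As $f'(c)=2c\neq0$ for $c\in F^\times$, Lemma \ref{lem:key} applies.
\end{proof}

It remains to combine these formulas, which we do as in \cite[Theorem 4.3]{Fehm}.

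\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Choose $k\geq1$ with $2^{-k}<\epsilon$ and distinct primes $\ell_1,\dots,\ell_k\equiv1\pmod 4$.
Let $P$ be the set of primes $p\nmid 2\ell_1\cdots\ell_k$ modulo which at least one $\ell_i$ is not a square.
By quadratic reciprocity, a prime $p\nmid 2\ell_1\cdots\ell_k$ lies outside $P$ if and only if it is a square modulo every $\ell_i$.
This condition selects a proportion $2^{-k}$ of the invertible classes modulo $\ell_1\cdots\ell_k$,
so $P$ has density $1-2^{-k}$ by Dirichlet's theorem. Put
$$
 \varphi(x)\equiv\bigwedge_{i=1}^k\Bigl((\exists w)(w^2=\ell_i)\vee\varphi_{X^2-\ell_i}(x)\Bigr),
$$
and let $F=\mathbb{F}_p$ with $p\in P$.
If $\ell_i$ is a square in $F$, then it is a square in $K$ by Hensel's lemma, and the $i$-th conjunct defines $K$.
Otherwise $\ell_i$ is not a square in $K$, as a square root would lie in $\mathcal{O}$,
and the $i$-th conjunct defines $\mathcal{O}$ by Lemma \ref{lem:quad}.
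The second case occurs for at least one $i$, so $\varphi$ defines $\mathcal{O}$.
\end{proof}

\end{document}
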